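\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}

\title[Blow-Ups of Brakke Flows with $H$ Bounds]{Short Proofs of the Structure and Uniqueness of Blow-Ups of Brakke Flows with Mean Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Stolarski's theorems on $n$-dimensional integral Brakke flows with $H \in L^\infty L^p_{loc}$, $p>n$. The tangent flows are the static flows of the tangent cones of a time-slice, and a tangent flow given by a regular cone of multiplicity one is unique. The proofs rest on Allard's varifold theory, linear elliptic theory on the link, and the finite-dimensional \L ojasiewicz inequality. They use neither parabolic regularity nor Simon's uniqueness theorem, and they extend the uniqueness statement from $p=\infty$ to every $p>n$. We also shorten the construction of a Hardt--Simon limit flow at a Simons cone singularity.
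\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A family of $n$-dimensional submanifolds $M_t \subset \R^N$ is a mean curvature flow if its normal velocity equals its mean curvature vector $H$. Such a flow can become singular while $H$ stays bounded, as Stolarski \cite{Sto23a} showed for some of the solutions constructed by Vel\'azquez \cite{Vel94}. In \cite{Sto23b} he went on to describe the singularities of general flows with a bound on $H$. This article gives simpler proofs of the three theorems of that paper. The first identifies the tangent flows.

\begin{thm}\label{thm 1}
Let $2\le n<N$ and $p\in(n,\infty]$. Consider an $n$-dimensional integral Brakke flow $(\mu_t)_{t\in(a,b)}$ in an open set $U\subset\R^N$ whose areas are locally uniformly bounded and whose mean curvature lies in $L^\infty L^p_{loc}(U\times(a,b))$.

There is a family of integral varifolds $(V_t)_{t\in(a,b]}$ that is itself a Brakke flow and agrees with $\mu_t$ for all but countably many $t$. At each $(x_0,t_0)\in U\times(a,b]$, the tangent flows of $(\mu_t)$ are precisely the static flows of the tangent cones of $V_{t_0}$ at $x_0$. All of these cones are stationary.
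\end{thm}

A cone is \emph{regular} if its link is a smooth closed embedded submanifold of $\Sph^{N-1}$. The second theorem is proved in \cite{Sto23b} for $p=\infty$. Here it holds for every $p>n$.

\begin{thm}\label{thm 2}
In the setting of Theorem \ref{thm 1}, suppose that one tangent flow at $(x_0,t_0)\in U\times(a,b]$ is the static flow of a regular cone with multiplicity one. Then there is no other tangent flow at $(x_0,t_0)$.
\end{thm}

For stationary varifolds, uniqueness of regular tangent cones is due to Allard--Almgren \cite{AA81} in the integrable case and to Simon \cite{Sim83a} in general. For flows without a bound on $H$, uniqueness is known at compact \cite{Sch14}, cylindrical \cite{CM15} and asymptotically conical \cite{CS21} smooth shrinkers. Recently Fang--Han \cite{FH26} treated smooth hypersurface flows at regular minimal cones that satisfy stability, nonresonance and rigidity conditions. Theorem \ref{thm 2} needs no such condition on the cone, but it does need the bound on $H$.

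The proof of Theorem \ref{thm 2} in \cite{Sto23b} quotes Simon's uniqueness theorem \cite[\S7, Theorem 5]{Sim83a}, which requires control of two derivatives of $H$. That control is obtained from the local regularity theory of Brakke flows and from the evolution equation of $H$. We replace both the verification and the quoted theorem by one energy estimate on one annulus (Lemma \ref{lem annulus}). It comes from inserting a single test field into the first variation formula, so $H$ enters only through its $L^2$ norm. No higher derivative estimates for the surface, growth lemmas or infinite-dimensional \L ojasiewicz inequality are needed.

Several ingredients are borrowed. The finite-dimensional reduction and the use of \L ojasiewicz's inequality are Simon's \cite{Sim83a}. Bounding a monotone quantity by a power of its drop across one scale, and then summing, is a familiar scheme; see \cite{CM15,EM24} and, closest in spirit, Carducci--Velichkov \cite{CV26} on the one-phase problem. Comparison with the possibly non-minimal cones of the reduced family appears in \cite{ESV19,FH26}. Testing an indefinite form against a reflected function is known as $T$-coercivity \cite{Cia12}. Our proof of Theorem \ref{thm 1} keeps the two mass inequalities of \cite{Sto23b}, but uses them to construct the tangent flow. This removes Huisken's monotonicity formula and Brakke's compactness theorem from the argument.

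The third theorem produces a limit flow.

\begin{thm}\label{thm 3}
Let $(M_t)_{t\in(a,b)}$ be a smooth flow of properly embedded hypersurfaces by mean curvature in an open set $U\subset\R^{n+1}$, with $H\in L^\infty L^\infty_{loc}(U\times(a,b))$. Suppose that a tangent flow at $(x_0,b)$, $x_0\in U$, is the static flow of an area-minimizing generalized Simons cone with multiplicity one.

Then there are $(x_k,t_k)\to(x_0,b)$ with $t_k<b$, and $\lambda_k\searrow0$, such that the flows $t\mapsto\lambda_k^{-1}(M_{t_k+\lambda_k^2t}-x_k)$ converge, smoothly on compact subsets of $\R^{n+1}\times\R$, to the static flow of a smooth Hardt--Simon minimal surface.
\end{thm}

For this theorem we quote the regularity theorem of Edelen--Spolaor \cite{ES23}, as \cite{Sto23b} does. The idea of passing to a smallest conical scale also comes from \cite{Sto23b}, where it is credited to \cite{LSS22}; compare \cite[\S3]{Ede21}. We choose this scale on a single time-slice, which makes pseudolocality and the analysis of an eternal Brakke flow unnecessary.

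Section \ref{sect prelim} fixes the definitions and proves Theorem \ref{thm 1}. Theorems \ref{thm 2} and \ref{thm 3} are proved in Sections \ref{sect unique} and \ref{sect HS}. Appendix \ref{appendix} states the classical results that we quote.

\section{Preliminaries}\label{sect prelim}

\subsection{Flows with Bounds on $H$}

We identify an integral $n$-varifold $V$ with its mass measure, which determines it, and write $V(f)=\int f\,dV$. It has generalized mean curvature $H$ if
\[
\int\operatorname{div}_VX\,dV=-\int H\cdot X\,dV\qquad\text{for all } X\in C^1_c .
\]
The tangential and normal parts of the position vector are $x^\top$ and $x^\perp$. Convergence means weak convergence of Radon measures. For the sequences of varifolds below, this is equivalent to varifold convergence by Theorem \ref{A compact}.

\begin{definition}
Radon measures $(\mu_t)_{t\in(a,b)}$ on $U$ form an \emph{integral Brakke flow} if almost every $\mu_t$ is an integral $n$-varifold with generalized mean curvature $H$, and
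\begin{equation}\label{eqn Brakke}
\mu_t(f(\cdot,t))-\mu_s(f(\cdot,s))\le\int_s^t\!\int\big(\partial_\tau f+\nabla f\cdot H-|H|^2f\big)\,d\mu_\tau\,d\tau
\end{equation}
whenever $s<t$ and $0\le f\in C^1_c(U\times[s,t])$. The hypotheses of Theorem \ref{thm 1} say that, for each compact $K\subset U$,
\[
\sup_{t\in(a,b)}\mu_t(K)<\infty\qquad\text{and}\qquad \operatorname*{ess\,sup}_{t\in(a,b)}\|H\|_{L^p(K,\mu_t)}<\infty .
\]
\end{definition}

We assume these hypotheses throughout the section. By H\"older's inequality we may take $p<\infty$, and we put $\gamma=1-n/p>0$.

\begin{lem}\label{lem slices}
For every $t\in(a,b]$, the limit $V_t=\lim_{s\nearrow t}\mu_s$ exists and is an integral varifold. The masses and the $L^p$ norms of the mean curvatures of the $V_t$ are locally bounded, uniformly in $t$. Moreover:
\begin{enumerate}
\item $\mu_t\le V_t$ for $t<b$, with equality for all but countably many $t$;
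\item $V_s\to V_t$ as $s\nearrow t$;
\item $(V_t)_{t\in(a,b]}$ is a Brakke flow.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\le f\in C^1_c(U)$. By \eqref{eqn Brakke} and the bounds on area and $H$, the function $\mu_t(f)-C_ft$ is nonincreasing for some constant $C_f$. So $\mu_t(f)$ has left limits, and it is at most its left limit, with equality off a countable set. Using a countable dense family of $f$, we obtain the measures $V_t$ and (1). Now let $s\nearrow t$ through times at which the bounds on $H$ hold. Theorem \ref{A compact} shows that $V_t$ is an integral varifold with the stated bounds.

Statement (2) holds because $V_s(f)$ is a limit of values $\mu_\sigma(f)$ with $\sigma\nearrow s$. For (3), apply \eqref{eqn Brakke} on $[s,t']$, use $\mu_s\le V_s$, and let $t'\nearrow t$. By (1), replacing $\mu_\tau$ with $V_\tau$ does not change the right-hand side.
\end{proof}

\subsection{Tangent Flows and Tangent Cones}

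Define the rescalings of a measure $\mu$ by
\[
(\eta_{y,\lambda}\mu)(\Omega)=\lambda^n\mu(y+\lambda^{-1}\Omega),\qquad \eta_\lambda=\eta_{0,\lambda}.
\]
Under $\eta_{y,\lambda}$, the $L^p$ norm of the mean curvature on corresponding sets is multiplied by $\lambda^{-\gamma}$.

Translate so that $(x_0,t_0)=(0,0)$, and set $\mu^\lambda_t=\eta_\lambda\mu_{t/\lambda^2}$. A \emph{tangent cone} of $V_0$ is a limit of $\eta_{\lambda_i}V_0$ with $\lambda_i\to\infty$. A \emph{tangent flow} is a limit of $\mu_t^{\lambda_i}$ for all $t<0$; as in \cite{Sto23b}, only negative times are considered. Let $\theta$ be the density of $V_0$ at $0$.

\begin{lem}\label{lem usc}
As $y\to0$, $t\nearrow0$ and $r\searrow0$, we have $\displaystyle\limsup\frac{\mu_t(B_r(y))}{\omega_nr^n}\le\theta$.
\end{lem}

\begin{proof}
Fix a small $\rho>0$. For $r,|y|<\rho$, Lemma \ref{lem slices} and Theorem \ref{A mono} give
\[
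\big(r^{-n}\mu_t(B_r(y))\big)^{1/p}\le\big(\rho^{-n}V_t(B_\rho(y))\big)^{1/p}+C\rho^\gamma ,
\]
with $C$ independent of $r,y,t,\rho$. Since $V_t\to V_0$, the upper limit of $V_t(B_\rho(y))$ is at most $V_0(\ol{B}_\rho)$. Now let $\rho\searrow0$.
\end{proof}

\begin{prop}\label{prop same}
If $\lambda_i\to\infty$ and $\eta_{\lambda_i}V_0\to\C$, then $\mu^{\lambda_i}_t\to\C$ for every $t<0$.
\end{prop}

\begin{proof}
Fix $t<0$. For each $R>0$, Lemma \ref{lem usc} gives
\begin{equation}\label{eqn upper}
\limsup_{i\to\infty}\ \sup_{t\le\tau<0}\mu_\tau^{\lambda_i}(B_R)\le\theta\omega_nR^n=\C(B_R).
\end{equation}
For $0\le f\in C^1_c(B_R)$, it follows from \eqref{eqn Brakke}, H\"older's inequality and \eqref{eqn upper} that
\[
(\eta_{\lambda_i}V_0)(f)-\mu^{\lambda_i}_t(f)\le\int_t^0\!\int|\nabla f|\,|H|\,d\mu_\tau^{\lambda_i}\,d\tau=O(\lambda_i^{-\gamma}).
\]
The measures $\mu_t^{\lambda_i}$ are locally bounded, and any subsequential limit $\nu$ satisfies both $\nu\ge\C$ and $\nu(B_R)\le\C(B_R)$ for all $R$. Hence $\nu=\C$.
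\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}]
Lemma \ref{lem slices} gives the family $(V_t)$. By Theorem \ref{A mono}, every sequence $\lambda_i\to\infty$ has a subsequence along which $\eta_{\lambda_i}V_0$ converges to a stationary cone. Proposition \ref{prop same} therefore shows that every tangent flow is the static flow of a tangent cone, and conversely.
\end{proof}

\section{Uniqueness at Regular Cones}\label{sect unique}

By Theorem \ref{thm 1} and Lemma \ref{lem slices}, Theorem \ref{thm 2} follows from the next statement applied to $V_{t_0}$.

\begin{thm}\label{thm varifold}
Let $V$ be an integral $n$-varifold in a neighborhood of $0\in\R^N$ with generalized mean curvature in $L^p$, where $2\le n<p<\infty$. If a regular cone $\C$ with multiplicity one is a tangent cone of $V$ at $0$, then it is the only one.
\end{thm}

\subsection{Area Near the Link}

The link $L$ of $\C$ is a closed minimal submanifold of $\Sph^{N-1}$. A \emph{section} means a section of the normal bundle of $L$ in $\Sph^{N-1}$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(L)$, and $\|v\|_1^2=\|v\|^2+\|\nabla v\|^2$. Until the end of Lemma \ref{lem annulus}, constants depend only on $\C$.

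For a $C^1$-small section $v$, put
\[
\Psi_v(y)=\frac{y+v(y)}{\sqrt{1+|v(y)|^2}},\qquad J=|\partial_1\Psi_v\wedge\dots\wedge\partial_{n-1}\Psi_v|,\qquad E(v)=\int_LJ ,
\]
where the derivatives are taken along an orthonormal frame of $L$. Thus $E(v)$ is the area of $\Psi_v(L)$. The function $J^2$ is rational in $(v,\nabla v)$, with coefficients smooth in $y$, and equals $1$ at $(0,0)$. Hence $E$ and its $L^2$-gradient $\cl G:C^{2,1/2}\to C^{0,1/2}$ are real analytic near $0$.

We have $\cl G(0)=0$, and $\cl L=D\cl G(0)$ is the Jacobi operator, which is $\nabla^*\nabla$ plus a symmetric term of order zero. We read $\langle\cl Lv,\phi\rangle$ as a bilinear form on $W^{1,2}(L)$. If $u$ and $w$ have $C^1$ norm at most a small number $\epsilon$, Taylor's formula for the integrand $J$ gives
\begin{align}
|dE(u)\phi-dE(w)\phi-\langle\cl L(u-w),\phi\rangle|&\le C\epsilon\|u-w\|_1\|\phi\|_1,\label{eqn Taylor 1}\\
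|E(u)-E(w)-dE(w)(u-w)|&\le C\|u-w\|_1^2.\label{eqn Taylor 2}
\end{align}

Let $\Pi$ be the orthogonal projection onto $\ker\cl L$. Let $T$ act as $-1$ on the negative eigenspaces of $\cl L$ and as $+1$ on their orthogonal complement. It differs from the identity by a finite-rank operator with smooth kernel, so it is bounded on $L^2$, $W^{1,2}$ and $C^1$. The operator $T(\cl L+\Pi)$ has eigenvalue $1$ on $\ker\cl L$, and its other eigenvalues are the absolute values of the nonzero eigenvalues of $\cl L$. Since $\|v\|_1^2\le\langle\cl Lv,v\rangle+C\|v\|^2$, expansion in eigensections gives
\begin{equation}\label{eqn coercive}
\langle(\cl L+\Pi)v,Tv\rangle\ge c\|v\|_1^2,\qquad c>0 .
\end{equation}

By Schauder theory, $\cl L+\Pi:C^{2,1/2}\to C^{0,1/2}$ is invertible. The analytic inverse function theorem gives sections $w_\xi$, depending analytically on small $\xi\in\ker\cl L$, such that
\begin{equation}\label{eqn w}
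\cl G(w_\xi)+\Pi w_\xi=\xi,\qquad\|w_\xi\|_{C^{2,1/2}}\le C\|\xi\| .
\end{equation}
The function $\xi\mapsto E(w_\xi)$ is analytic on a finite-dimensional ball. By the chain rule, its gradient is bounded by $C\|\cl G(w_\xi)\|$. Theorem \ref{A Loj} therefore yields $\kappa\in(1,2]$ such that, for small $\xi$,
\begin{equation}\label{eqn Loj}
|E(w_\xi)-E(0)|\le C\|\cl G(w_\xi)\|^\kappa .
\end{equation}

\subsection{An Estimate on One Annulus}

Let $A=\{e^{-1}<|x|<1\}$. Fix $0\le\chi\in C^\infty_c((0,1))$ with $\int\chi^2=1$. For an integral varifold $W$, define
\[
\Theta(W)=\int\chi^2(-\log|x|)\,\frac{|x^\top|^2}{|x|^{n+2}}\,dW .
\]

\begin{definition}
The varifold $W$ is an \emph{$\epsilon$-graph} if its restriction to $A$ is the surface
\[
\{e^{-\tau}\Psi_{u(\tau)}(y):0<\tau<1,\ y\in L\}
\]
with multiplicity one. Here $u(\tau)$ is a family of sections that is $C^1$ on $[0,1]\times L$ and satisfies $|u|+|\nabla u|+|\dot u|\le\epsilon$, where a dot denotes $\partial_\tau$.
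\end{definition}

Write $\Psi=\Psi_{u(\tau)}$. This unit vector is orthogonal to its derivatives. So the area element of the graph is $e^{-n\tau}F\,dy\,d\tau$, where
\begin{equation}\label{eqn F}
F^2=J^2+Q,\qquad Q=|\dot\Psi\wedge\partial_1\Psi\wedge\dots\wedge\partial_{n-1}\Psi|^2,\qquad\frac{|x^\perp|^2}{|x|^2}=\frac{Q}{F^2}.
\end{equation}
Here $Q$ is a quadratic form in $\dot u$ whose coefficients are smooth in $(y,u,\nabla u)$, and $Q=|\dot u|^2$ at $(u,\nabla u)=(0,0)$. In particular $\Theta(\C)=E(0)$, and
\begin{equation}\label{eqn Theta}
\Theta(W)=\int_0^1\!\!\int_L\chi^2\frac{J^2}{F}\le\int_0^1\chi^2E(u(\tau))\,d\tau .
\end{equation}

\begin{lem}\label{lem annulus}
There are $\epsilon,C>0$ with the following property. If $W$ is an $\epsilon$-graph with generalized mean curvature $H$ in $A$, and
\[
\int_A\big(|x^\perp|^2+|H|^2\big)\,dW\le\delta^2\le1,
\]
then $\Theta(W)\le\Theta(\C)+C\delta^\kappa$.
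\end{lem}

\begin{proof}
By \eqref{eqn F}, $\iint(|\dot u|^2+|H|^2)\le C\delta^2$, where double integrals are over $(0,1)\times L$. In particular $\|u(\tau)-u(0)\|\le C\delta$ for all $\tau$. Put
\[
w=w_{\Pi u(0)},\qquad v(\tau)=u(\tau)-w,\qquad I^2=\int_0^1\chi^2\|v\|_1^2\,d\tau .
\]
By \eqref{eqn w}, $\|w\|_{C^1}\le C\epsilon$ and $\cl G(w)=\Pi(u(0)-w)$. Hence
\begin{equation}\label{eqn residual}
\|\cl G(w)-\Pi v(\tau)\|\le C\delta\qquad\text{for all }\tau .
\end{equation}
We show that $I\le C\delta$ by testing with $\phi=\chi^2Tv$.

First apply \eqref{eqn Taylor 1}, \eqref{eqn residual} and \eqref{eqn coercive} on each slice. For small $\epsilon$ they give
\[
dE(u)Tv\ge\langle(\cl L+\Pi)v,Tv\rangle-C\delta\|v\|-C\epsilon\|v\|_1^2\ge\tfrac c2\|v\|_1^2-C\delta\|v\| .
\]
Multiplying by $\chi^2$ and integrating, we get
\begin{equation}\label{eqn lower}
\int_0^1dE(u)\phi\,d\tau\ge\tfrac c2I^2-C\delta I .
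\end{equation}

Next vary $u$ in the direction $e^{n\tau}\phi$. In the tubular coordinates $(\tau,y,z)\mapsto e^{-\tau}(y+z)/\sqrt{1+|z|^2}$, this variation is generated by the vertical field $e^{n\tau}\phi(\tau,y)$. After a cutoff in $z$, it is a $C^1$ field compactly supported in $A$. The first variation formula thus gives
\[
\Big|\iint F_u\cdot\phi+F_{\nabla u}\cdot\nabla\phi+F_{\dot u}\cdot(\dot\phi+n\phi)\Big|\le C\iint|H|\,|\phi| .
\]
The difference $F-J=Q/(F+J)$ vanishes to second order in $\dot u$. Therefore
\[
|F_u-J_u|+|F_{\nabla u}-J_{\nabla u}|+|F_{\dot u}|\le C|\dot u| .
\]
Since $\dot\phi=2\chi\dot\chi\,Tv+\chi^2T\dot u$, the Cauchy--Schwarz inequality now gives
\begin{equation}\label{eqn test}
\int_0^1dE(u)\phi\,d\tau\le C\iint(|\dot u|+|H|)(|\phi|+|\nabla\phi|+|\dot\phi|)\le C\delta(I+\delta).
\end{equation}

Together, \eqref{eqn lower} and \eqref{eqn test} imply $I\le C\delta$. Averaging \eqref{eqn residual} against $\chi^2$ then gives $\|\cl G(w)\|\le C\delta$. Finally, by \eqref{eqn Theta}, \eqref{eqn Taylor 2} and \eqref{eqn Loj},
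\[
\Theta(W)\le E(w)+\|\cl G(w)\|\,I+CI^2\le E(0)+C\delta^\kappa+C\delta^2 .
\]
This proves the lemma, because $\kappa\le2$ and $\delta\le1$.
\end{proof}

\subsection{Summing Over Scales}

\begin{proof}[Proof of Theorem \ref{thm varifold}]
Put $V^s=\eta_{e^s}V$, and choose $s_i\to\infty$ with $V^{s_i}\to\C$. Below, $s$ is large and constants may depend on $V$ and $p$. By Theorem \ref{A mono}, scaling and H\"older's inequality,
\begin{equation}\label{eqn H decay}
V^s(B_1)\le C,\qquad\|H\|_{L^2(B_1,V^s)}\le Ce^{-\gamma s},\qquad\gamma=1-n/p.
\end{equation}
We use twice the first variation formula for the field $f(x)x$, valid for $W=V$ or $W=V^s$:
\begin{equation}\label{eqn radial}
\int(nf+x^\top\cdot\nabla f)\,dW=-\int f\,x\cdot H\,dW .
\end{equation}

\emph{Step 1: a decreasing quantity.} Define
\[
D(s)=e^{-\gamma s}+\int_{B_{e^{-s}}}\frac{|x^\perp|^2}{|x|^{n+2}}\,dV .
\]
For $s_i>s+1$, let $\psi(\tau)=\int_{\tau-s_i}^{\tau-s}\chi^2$. This nonnegative function is supported in $(s,s_i+1)$ and equals $1$ on $[s+1,s_i]$. With $f=|x|^{-n}\psi(-\log|x|)$, formula \eqref{eqn radial} reads
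\[
n\int\psi(-\log|x|)\frac{|x^\perp|^2}{|x|^{n+2}}\,dV=\Theta(V^s)-\Theta(V^{s_i})-\int f\,x\cdot H\,dV .
\]
The last integral is bounded in absolute value by $\int_{B_{e^{-s}}}|x|^{1-n}|H|\,dV$. This is at most $Ce^{-\gamma s}$, as one sees by summing \eqref{eqn H decay} over the scales $s,s+1,\dots$. Letting $i\to\infty$, we obtain
\begin{equation}\label{eqn D}
nD(s+1)\le\Theta(V^s)-\Theta(\C)+Ce^{-\gamma s}.
\end{equation}
In particular $D$ is finite for large $s$, and so it decreases to $0$.

Define $\delta(s)>0$ by $\delta(s)^2=D(s)-D(s+1)$. By scaling and \eqref{eqn H decay},
\begin{equation}\label{eqn delta}
e^{-\gamma s}+\int_A\big(|x^\perp|^2+|H|^2\big)\,dV^s\le C\delta(s)^2 .
\end{equation}
Suppose that $V^s$ is an $\epsilon$-graph, with $\epsilon$ as in Lemma \ref{lem annulus}. That lemma, \eqref{eqn D} and \eqref{eqn delta} give
\[
D(s)=\delta(s)^2+D(s+1)\le C\delta(s)^\kappa .
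\]
Put $\beta=1-1/\kappa\in(0,\frac12]$. By concavity of $r\mapsto r^\beta$,
\begin{equation}\label{eqn telescope}
\delta(s)\le C\,\frac{D(s)-D(s+1)}{D(s)^{1/\kappa}}\le C\big(D(s)^\beta-D(s+1)^\beta\big).
\end{equation}

\emph{Step 2: the distance to $\C$.} Let
\[
d(s)=\sup\big\{|V^s(f)-\C(f)|:f\in C^1_c(A),\ \|f\|_{C^1}\le1\big\}.
\]
For such $f$, \eqref{eqn radial} gives
\[
\frac{d}{ds}V^s(f)=\int(nf+x\cdot\nabla f)\,dV^s=\int(x^\perp\cdot\nabla f-f\,x\cdot H)\,dV^s .
\]
By \eqref{eqn H decay} and \eqref{eqn delta}, this is at most $C\delta(s)$ in absolute value. Hence $d$ is continuous, and
\begin{equation}\label{eqn speed}
|d(s')-d(s)|\le C\int_s^{s'}\delta(\sigma)\,d\sigma\qquad(s<s').
\end{equation}

By the Arzel\`a--Ascoli theorem, $d(s_i)\to0$. Conversely, if $d(s)\to0$ along some sequence $s\to\infty$, then $V^s\to\C$ along that sequence, because a tangent cone is determined by its restriction to $A$. Theorem \ref{A Allard}, applied away from the origin, therefore provides $\epsilon_1>0$ such that $V^s$ is an $\epsilon$-graph whenever $s$ is large and $d(s)\le\epsilon_1$.

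\emph{Step 3: conclusion.} Let $i$ be large. As long as $d\le\epsilon_1$ on $[s_i,s]$, \eqref{eqn telescope} and \eqref{eqn speed} give
\[
d(s)\le d(s_i)+C\int_{s_i}^s\big(D(\sigma)^\beta-D(\sigma+1)^\beta\big)\,d\sigma\le d(s_i)+CD(s_i)^\beta .
\]
The last expression tends to $0$ as $i\to\infty$. Once it is less than $\epsilon_1$, continuity of $d$ shows that the estimate holds for all $s\ge s_i$. Thus $d(s)\to0$ as $s\to\infty$, and so $V^s\to\C$.
\end{proof}

\section{Hardt--Simon Limit Flows}\label{sect HS}

\subsection{Stationary Varifolds Near a Simons Cone}

A \emph{generalized Simons cone} is a rotation of
\[
\{(x,y)\in\R^{l+1}\times\R^{m+1}:m|x|^2=l|y|^2\},\qquad l,m\ge1,\quad l+m=n-1 .
\]
Let $\C$ be such a cone that is area minimizing, and let $\theta$ be its density at $0$. By \cite{HS85}, each side of $\C$ is foliated by the dilates of a smooth connected minimal hypersurface $S_\pm$ asymptotic to $\C$. Write $S_0=\C$ and $S_{\pm\ell}=\ell S_\pm$ for $\ell>0$. A \emph{smooth Hardt--Simon surface} is the image of some $S_\ell$, $\ell\ne0$, under a rigid motion. We quote the following sequential form of \cite[Theorem 3.1]{ES23}.

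\begin{thm}[Edelen--Spolaor]\label{thm ES}
Let $W_j$ be stationary integral varifolds in $\R^{n+1}$ that converge to $\C$ with multiplicity one. There are $\alpha>0$, $q_j\in SO(n+1)$, $z_j\to0$, $\ell_j\to0$ and $\epsilon_j\to0$ such that, for large $j$, the support of $W_j$ in $B_{1/2}$ is the normal graph of a function $u_j$ over $z_j+q_jS_{\ell_j}$, and $\sup_{B_r(z_j)}|u_j|\le\epsilon_jr^{1+\alpha}$ for all $r\le1/2$.
\end{thm}

\begin{lem}\label{lem dichotomy}
Suppose in addition that $W_j(B_r(y))\le\theta\omega_nr^n$ for all $j,y,r$. Then, along a subsequence, either $W_j=z_j+q_j\C$, or $\eta_{z_j,1/|\ell_j|}W_j$ converges to a smooth Hardt--Simon surface with multiplicity one.
\end{lem}

\begin{proof}
If $\ell_j=0$, the bound on $u_j$ shows that each tangent cone of $W_j$ at $z_j$ has support $q_j\C$. So the density at $z_j$ is at least $\theta$. By Theorem \ref{A mono}, the area ratios at $z_j$ all equal $\theta$, and $W_j$ is a cone with vertex $z_j$. Hence $W_j=z_j+q_j\C$.

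Otherwise, pass to a subsequence along which $\ell_j\neq0$ has a fixed sign, $q_j\to q$, and $\eta_{z_j,1/|\ell_j|}W_j$ converges. The bound on $u_j$ shows that the limit has support $qS_\pm$. By Theorem \ref{A constancy}, the limit has constant integer multiplicity. The multiplicity is one, because the area ratios of $S_\pm$ already tend to $\theta$ at infinity.
\end{proof}

\subsection{Choosing the Scale}

\begin{proof}[Proof of Theorem \ref{thm 3}]
Translate so that $(x_0,b)=(0,0)$, and let $\C$ be the given cone. If $\ol{B}_R\subset U$, then $\int_{M_t}(R^2-|x|^2-2n(t-t_1))_+^3$ is nonincreasing for $t\ge t_1$; see \cite[Chapter 4]{Eck04}. Taking $t_1$ close to $0$ and shrinking $U$ and $(a,b)$, we may thus assume that the areas of the $M_t$ are uniformly bounded. We regard the $M_t$ as measures on $\R^{n+1}$. Section \ref{sect prelim} applies, and by Theorem \ref{thm 1} the constant $\theta$ of Lemma \ref{lem usc} is the density of $\C$.

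Choose $r_i\to0$ with $\Sigma_i=r_i^{-1}M_{-r_i^2}\to\C$. Let $\cl F$ be the set of limits of sequences
\begin{equation}\label{eqn family}
\eta_{y_k,\Lambda_k}\Sigma_{i_k},\qquad i_k\to\infty,\quad y_k\to0,\quad\Lambda_k\to\infty .
\end{equation}
By Lemma \ref{lem usc} and Theorem \ref{A compact}, every such sequence subconverges to a stationary integral varifold whose area ratios are all at most $\theta$. The set $\cl F$ is invariant under translations and dilations, and it is closed by a diagonal argument.

\emph{Step 1: $\cl F$ contains a smooth Hardt--Simon surface.} Let $\cl C$ be the compact set of rotations of $\C$, and let $\mathbf d$ metrize weak convergence of Radon measures. The multiplicity-one affine hyperplanes, together with the zero measure, form a compact set disjoint from $\cl C$. Fix $\epsilon>0$ smaller than the distance between these two sets. Call $(y,\rho)$ \emph{good} for $\Sigma_i$ if $\mathbf d(\eta_{y,1/\rho}\Sigma_i,\cl C)<\epsilon$.

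Since $\Sigma_i\to\C$ and $\C$ is a cone, there are $\sigma_i\to0$ such that $(0,\sigma_i)$ is good for large $i$. Start from this pair. Whenever possible, replace the current pair $(y,\rho)$ by a good pair $(y',\rho/2)$ with $|y'-y|\le\rho$. The centers stay in $B_{2\sigma_i}$. The process stops, because $\Sigma_i$ is smooth and properly embedded, so its blow-ups about convergent centers subconverge to a hyperplane or to zero.

Let $(y_i,\rho_i)$ be the last pair, and let $W^\epsilon\in\cl F$ be a subsequential limit of $\eta_{y_i,1/\rho_i}\Sigma_i$. Then $\mathbf d(W^\epsilon,\cl C)\le\epsilon$. Moreover, $W^\epsilon$ is not of the form $z+\C'$ with $|z|\le1$ and $\C'\in\cl C$. Otherwise $(y_i+\rho_iz,\rho_i/2)$ would be good for some large $i$, and the process would not have stopped.

Now let $\epsilon\to0$ along a sequence for which $W^\epsilon$ converges to an element of $\cl C$. We have just excluded the first alternative of Lemma \ref{lem dichotomy}. So $\cl F$ contains a smooth Hardt--Simon surface $S$ with multiplicity one.

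\emph{Step 2: convergence of the flows.} Take a sequence \eqref{eqn family} that converges to $S$, and set
\[
x_k=r_{i_k}y_k,\qquad t_k=-r_{i_k}^2,\qquad\lambda_k=r_{i_k}/\Lambda_k .
\]
After passing to a subsequence, $\lambda_k\searrow0$. The flows $M^k_t=\lambda_k^{-1}(M_{t_k+\lambda_k^2t}-x_k)$ are defined for $|t|<\Lambda_k^2$ when $k$ is large, and $M^k_0\to S$. On compact subsets of space-time they have bounded areas by Lemma \ref{lem usc}, and they satisfy $|H|\le C\lambda_k$. Thus, for $f\in C^1_c(\R^{n+1})$ and bounded $t$,
\[
\frac{d}{dt}\int_{M^k_t}f=\int_{M^k_t}\big(\nabla f\cdot H-f|H|^2\big)=O(\lambda_k).
\]
It follows that $M^k_t\to S$ as measures, locally uniformly in $t$. By Theorem \ref{A Allard}, the $M^k_t$ are locally graphs over $S$ that tend to zero in $C^1$, again locally uniformly in $t$. A graphical mean curvature flow with bounded gradient has interior bounds on all derivatives of its curvature \cite{EH91}, so the convergence is smooth.
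\end{proof}

\appendix

\section{Classical Results Used Above}\label{appendix}

Here $n<p<\infty$, and all varifolds are integral and $n$-dimensional. The results on varifolds go back to Allard \cite{All72}; we give their locations in \cite{Sim83b}.

\begin{thm}[Compactness, {\cite[\S42]{Sim83b}}]\label{A compact}
Suppose that the masses of $V_i$ and the $L^p$ norms of their generalized mean curvatures are locally uniformly bounded. Then a subsequence converges as varifolds to an integral varifold $V$ with generalized mean curvature in $L^p_{loc}$. Along this subsequence, $\|H_V\|_{L^p(\Omega)}\le\liminf\|H_{V_i}\|_{L^p(\Omega)}$ for each relatively compact open set $\Omega$.
\end{thm}

The last inequality follows from H\"older's inequality and duality.

\begin{thm}[Monotonicity, {\cite[\S\S17, 19, 42]{Sim83b}}]\label{A mono}
If $\|H\|_{L^p(B_R(y),V)}\le\Lambda$, then
\[
r\mapsto\big(r^{-n}V(B_r(y))\big)^{1/p}+\frac{\Lambda}{p-n}\,r^{1-n/p}
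\]
is nondecreasing on $(0,R)$. The density $\theta=\lim_{r\searrow0}V(B_r(y))/(\omega_nr^n)$ exists. For any $\lambda_i\to\infty$, a subsequence of $\eta_{y,\lambda_i}V$ converges to a stationary, dilation invariant varifold $\C$ with $\C(B_r)=\theta\omega_nr^n$ for all $r$.

A stationary varifold in $\R^N$ whose area ratio at $y$ is independent of the radius is a cone with vertex $y$. If stationary varifolds converge, then their supports converge locally in Hausdorff distance.
\end{thm}

\begin{thm}[Regularity, {\cite[\S24]{Sim83b}}]\label{A Allard}
Suppose that, in an open set $\Omega$, the varifolds $V_i$ converge to a smooth properly embedded submanifold $\Sigma$ with multiplicity one, and that $\|H_{V_i}\|_{L^p}\to0$ locally. Then on each compact subset of $\Omega$, for large $i$, $V_i$ is the multiplicity-one graph of a normal section over $\Sigma$, and these sections tend to zero in $C^1$.
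\end{thm}

\begin{thm}[Constancy, {\cite[\S41]{Sim83b}}]\label{A constancy}
A stationary varifold supported in a smooth, connected, properly embedded $n$-submanifold is a constant multiple of that submanifold.
\end{thm}

\begin{thm}[\L ojasiewicz {\cite{Loj65}}]\label{A Loj}
If $g$ is real analytic near $0\in\R^m$, then there are $\kappa\in(1,2]$ and $C>0$ such that $|g(\xi)-g(0)|\le C|\nabla g(\xi)|^\kappa$ for all $\xi$ near $0$.
\end{thm}

\end{document}
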